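\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{uAC}^0}
\newcommand{\WP}{\textup{\textsc{WP}}}
\newcommand{\PowWP}{\textup{\textsc{PowerWP}}}
\newcommand{\Ov}{\operatorname{Ov}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{The power word problem with nested exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
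\maketitle

\begin{abstract}
Lohrey and Wei\ss{} proved that the power word problem of a finitely generated free group is
$\mathsf{AC}^0$-Turing-reducible to the word problem of the free group $F_2$. We extend this theorem to nested
exponents and to hyperbolic groups. If $G$ is non-elementary, hyperbolic and virtually torsion-free, then for every
fixed nesting depth the power word problem of $G$ is $\mathsf{AC}^0$-Turing-reducible to the word problem of $G$.
For arbitrary hyperbolic groups it is in $\NC$. We then drop the bound on the depth: in a free group, the power word
problem with arbitrarily nested binary exponents is in $\NC$. Unlike the compressed word problem, it is therefore not
$\mathsf{P}$-complete unless $\mathsf{P}=\NC$.
\end{abstract}

\section{Introduction}

The complexity of the word problem of a group depends on how the input is written. For the free group $F_2$ it is in
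logspace if the word is spelled out \cite{LZ77}, and it is $\mathsf{P}$-complete if the word is given by a
straight-line program \cite{Lo06}. The second version is called the \emph{compressed word problem}. Lohrey and
Wei\ss{} \cite{LW} introduced an intermediate version, the \emph{power word problem}, whose input is a product
$p_1^{x_1}\cdots p_n^{x_n}$ of words $p_i$ with binary exponents $x_i$. Their main theorem says that in a free group
these exponents cost nothing: the problem is $\mathsf{AC}^0$-Turing-reducible to the word problem of $F_2$.

Among the questions that close \cite{LW}, the following three are repeated in the journal version \cite{LSW}. The
theorem is conjectured to hold for hyperbolic groups. It is conjectured to hold in free groups when powers may be
nested to a constant depth, as in $((ab)^x a^{-1})^y b$. For unbounded nesting depth, everything between an
$\mathsf{AC}^0$-reduction to the word problem and $\mathsf{P}$-completeness is left open. To our knowledge, the best
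general upper bound for these problems has been polynomial time, inherited from the compressed word problem
\cite{Lo06,HLS}. We prove the following.
\begin{itemize}
\item For every non-elementary, virtually torsion-free hyperbolic group $G$ and every fixed nesting depth, the power
word problem is $\mathsf{AC}^0$-Turing-reducible to the word problem of $G$. This proves the second conjecture, and
it proves the first under a hypothesis that only concerns elements of even order.
\item For every hyperbolic group and every fixed nesting depth, the power word problem is in $\NC$.
\item For free groups, the power word problem with unbounded nesting depth is in $\NC$.
\end{itemize}

\subparagraph*{Related work.}
The theorem of \cite{LW} was extended in \cite{LSW} to graph products of groups without elements of order two, in
particular to right-angled Artin groups. Wreath products and solvable Baumslag--Solitar groups are treated in
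\cite{FGLZ,LZ20}. These results concern nesting depth one.

Our treatment of bounded depth uses the device from \cite{LW} of shrinking the gaps between prefix sums of exponents.
We justify it by projections to axes instead of a rewriting system; this is in the spirit of Baumslag's big powers
lemma \cite{Ba} and of \cite{BBF}. For unbounded depth we use the overlap tables of Karpinski, Rytter and Shinohara
\cite{KRS} (see also \cite{Li}), the observation of Pape-Lange \cite{PL} that maximal repeats in compressed words
are scarce apart from periodic families, and heavy paths \cite{ST}. For general straight-line programs, reading one
letter is $\mathsf{P}$-complete \cite{LL}, and equality is in $\mathsf{coRNC}^2$ but not known to be in $\NC$
\cite{KL}. So we have to exploit the special shape of the programs that arise from powers.

\section{Preliminaries}

\subparagraph*{Words.}
We write $X[:t]$ for the prefix of length $t$ of a word $X$ and $X[t:]$ for the rest. The length of the longest
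common prefix is $\lcp(X,Y)$. A \emph{border} of $X$ is a prefix that is also a suffix. The word $X$ has
\emph{period} $\pi\ge1$ if $\pi\ge|X|$ or $X$ has a border of length $|X|-\pi$. A non-empty word is
\emph{primitive} if it is not a proper power; it then differs from all its non-trivial rotations. By the theorem of
Fine and Wilf \cite{FW}, a word with periods $\pi,\pi'$ and length at least $\pi+\pi'-\gcd(\pi,\pi')$ has period
$\gcd(\pi,\pi')$.

\subparagraph*{Nested exponents.}
Let $G$ be a group with a finite symmetric generating set $\Sigma$. An \emph{expression} is a sequence of
\emph{terms}, each of which is a letter or a power $\beta^x$, where $\beta$ is an expression and $x\in\Z$ is given in
binary. Expressions are written as strings with brackets. Prefixes and cyclic permutations of an expression refer to
its sequence of terms. The \emph{depth} is the largest number of nested powers. To \emph{write out} a power is to
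replace it by $|x|$ copies of $\beta^{\pm1}$. The problem $\PowWP_d(G)$ asks whether a given expression of depth at
most $d$ equals $1$ in $G$, and $\PowWP_*(G)$ is the same problem without a depth bound. So $\PowWP_0(G)$ is the word
problem $\WP(G)$, and $\PowWP_1(G)$ is the problem studied in \cite{LW}.

\subparagraph*{Hyperbolic groups.}
We refer to \cite[Chapters III.H and III.$\Gamma$]{BH}. A hyperbolic group is \emph{non-elementary} if it is not
virtually cyclic; it then contains $F_2$. We call a hyperbolic group \emph{orientable} if no element of infinite
order is conjugate to its inverse. A conjugating element would have finite even order, so hyperbolic groups without
elements of order two are orientable. A group is \emph{virtually orientable} if it has an orientable subgroup of
finite index.

\subparagraph*{Complexity.}
We write $\AC(K)$ for $\mathsf{DLOGTIME}$-uniform $\mathsf{AC}^0$ with oracle gates for $K$, and $\NC$ for uniform
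circuits of polynomial size and polylogarithmic depth. If $G$ contains $F_2$, then $\AC(\WP(G))$ contains uniform
$\NC^1$ \cite{Ro}. It then allows sorting, iterated addition and multiplication, division \cite{HAB}, and products in
a fixed finite group. The word problem of a hyperbolic group is in $\mathsf{LOGCFL}\subseteq\NC$ \cite{Lo05}. By
\emph{pointer jumping} we mean the standard $\NC$ algorithm that lists the path from a given vertex in an acyclic
graph of out-degree at most one.

\section{Results}

Theorems~\ref{thm:ac} and~\ref{thm:nc} are proved in Section~\ref{sec:hyp}, and Theorem~\ref{thm:free} in
Section~\ref{sec:free}. The two sections are independent.

\begin{theorem}\label{thm:ac}
Let $G$ be a non-elementary, virtually orientable hyperbolic group. Then $\PowWP_d(G)\in\AC(\WP(G))$ for every $d$.
\end{theorem}

For $G=F_2$ and $d=1$ this is the main theorem of \cite{LW}. Every finitely generated free group embeds in $F_2$.
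Finitely generated linear groups of characteristic zero are virtually torsion-free by Selberg's lemma and have their
word problem in logspace \cite{LZ77}. Hence:

\begin{corollary}
Fix $d$. For every finitely generated free group $F$ we have $\PowWP_d(F)\in\AC(\WP(F_2))$. For every non-elementary
hyperbolic group $G$ that is linear in characteristic zero, $\PowWP_d(G)$ is in logspace.
\end{corollary}

\begin{remark}
Residually finite hyperbolic groups are virtually torsion-free and hence virtually orientable. A hyperbolic group
that is not residually finite has been announced in \cite{OAI}. By \cite{KW} this yields hyperbolic groups that are
not virtually torsion-free, so we do not treat the hypothesis of Theorem~\ref{thm:ac} as automatic. Without it we
obtain only the following weaker bound.
\end{remark}

\begin{theorem}\label{thm:nc}
For every hyperbolic group $G$ and every $d$, $\PowWP_d(G)\in\NC$.
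\end{theorem}

\begin{theorem}\label{thm:free}
For every finitely generated free group $F$, $\PowWP_*(F)\in\NC$. Moreover, from an expression one can compute in
$\NC$ a straight-line program for its freely reduced word.
\end{theorem}

Since free monoids embed in free groups, we also get:

\begin{corollary}
It can be decided in $\NC$ whether two expressions with positive exponents spell the same word.
\end{corollary}

\section{Proof of Theorems~\ref{thm:ac} and~\ref{thm:nc}}\label{sec:hyp}

The plan is to rewrite the input so that different bases of powers have inequivalent axes. The powers can then be
removed level by level, starting with the highest. The rewriting itself uses this removal on the lower levels, so we
describe the removal first.

We fix a hyperbolic group $G$ and a depth $d$. The letter $C$ denotes constants that depend only on $G$ and $\Sigma$.
A number is \emph{small} if its absolute value is bounded by a polynomial in the input size. All recursions in which
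this polynomial grows have depth bounded in terms of $d$. A computation is \emph{fast} if it is in $\NC$ and, in case
$G$ is non-elementary and orientable, in $\AC(\WP(G))$.

\subsection{Lines and projections}

An element $g$ of infinite order has a stable length $\tau(g)=\lim|g^k|/k$ and two fixed points in the boundary. We
call this unordered pair the \emph{line} $\ell(g)$, and its two points the \emph{ends}. For every line $B$ choose a
geodesic between its ends, also called $B$, and parametrize it by $\mathbb R$. Let $\pr_B(v)$ be the coordinate of a
point of $B$ nearest to $v$, and put $d_B(v,v')=|\pr_B(v)-\pr_B(v')|$. Up to an error $C$ we have
$d_{gB}(gv,gv')=d_B(v,v')$. We use the following standard facts.
\begin{enumerate}[(H1)]
\item We have $d_B(v,v')\le d(v,v')+C$, and $d_B(v,y)\le d_B(v,v')+C$ for $y$ on a geodesic $[v,v']$. If
$d_B(v,v')>C$, then $[v,v']$ passes within distance $C$ of all points of $B$ between the two projections. A geodesic
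joining the ends of a chain of $m$ geodesics lies within distance $C\log(2m)$ of the chain.
\item We have $\tau(g)\ge1/C$. Up to an error $C$, the element $g^k$ shifts $\pr_{\ell(g)}$ by $\pm k\tau(g)$, with a
sign that depends only on $g$.
\item The elements that fix both ends of $B$ form a group $K\rtimes\Z$ with $|K|\le C$. Their stable lengths are the
multiples of a number $\tau_B>0$. Finite subgroups have order at most $C$. Hence there is an $e\ge1$ such that
$g^e=1$ for all $g$ of finite order, and $g^e=h^e$ whenever $g,h$ move the same line in the same direction and
$\tau(g)=\tau(h)$.
\item Distinct lines have no common end, so $\pr_B$ extends, up to an error $C$, to the ends $A^-,A^+$ of a line
$A=\ell(g)\neq B$. We have $d_B(A^-,A^+)\le C(\tau(g)+\tau_B)$.
\end{enumerate}
The last bound replaces the theorem of Fine and Wilf. If it failed and $h$ realized $\tau_B$, then many commutators
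$[g^i,h]$ would move one point by a bounded distance. Two of them would be equal, and a power of $g$ would commute
with $h$.

\begin{lemma}\label{lem:orbit}
Let $\ell(g)\ne B$ and $d_B(g^iv,g^{i+1}v)\le P$ for $0\le i<k$. Then $d_B(v,g^kv)\le C(P+\tau_B)$.
\end{lemma}

\begin{proof}
Let $y_i$ be a point of $\ell(g)$ nearest to $g^iv$. By (H1) and (H2) there is a constant $N$ such that
$[y_i,y_{i+N}]$ lies within distance $C$ of $[g^iv,g^{i+N}v]$. We may assume $k\ge N$. For $0\le i\le k-N$, the
points $g^iv$, $g^{i+N}v$ and the segment $[y_i,y_{i+N}]$ project into an interval of $B$ of length $2NP+C$. So it
suffices to bound $d_B(y_0,y_k)$. By (H1) and (H4), this distance is realized, up to $C$, by the endpoints of a
subsegment of $[y_0,y_k]$ of length at most $C(\tau(g)+\tau_B)$. If $\tau(g)\le\tau_B$ we are done. Otherwise
boundedly many segments $[y_i,y_{i+N}]$ cover this subsegment.
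\end{proof}

\subsection{The shortened version of a graded expression}

We work with a finite set of expressions of infinite order, called \emph{bases}, whose lines lie in pairwise
different $G$-orbits. Each base has a \emph{level} in $\{1,\dots,d\}$. A \emph{$j$-expression} is a product of
letters and of powers of bases of level at most $j$. We require that a base of level $j$ is a $(j-1)$-expression. The
lines $v\ell(\beta)$, $v\in G$, inherit the level of the base $\beta$, and all other lines have level $\infty$. The
bases are part of the input. A distance measured by $d_B$ is \emph{short} if it is at most a small multiple of
$\tau_B$.

For $j\ge1$ write a $j$-expression as
\[ w=s_0\beta_1^{x_1}s_1\cdots\beta_m^{x_m}s_m \]
with bases $\beta_i$ of level $j$ and $(j-1)$-expressions $s_i$. The powers $\beta_i^{x_i}$ are its
\emph{syllables}. Read $w$ as a path from some point, and let $v_i$ be the point where the $i$-th syllable starts. We
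say that this syllable \emph{lies on} the line $v_i\ell(\beta_i)$.

\begin{lemma}\label{lem:short}
Let $w$ be a $j$-expression. The following hold with bounds that do not depend on the exponents.
\begin{enumerate}[(a)]
\item If $B$ has level greater than $j$, then $d_B(v,vw)$ is short for all $v$.
\item If $B$ has level $j$, then every $s_i$, and every syllable not on $B$, changes $\pr_B$ by a short amount.
\item If $B$ has level $j$ and two syllables lie on the same line $B'\ne B$, then $d_B$ is short between any of their
start and end points.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $j$. A letter contributes at most $C$. For a power $\beta^x$ that starts at $v$, apply
Lemma~\ref{lem:orbit} to $v\beta^{\pm1} v^{-1}$, with the bound $P$ given by induction. The same argument gives (b).
In (c) both syllables have the same base $\beta$. By (b), each of the orbits $v_i\gen\beta$ and $v_{i'}\gen\beta$ has
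a short projection to $B$, and both accumulate at the ends of $B'$.
\end{proof}

Let $\varepsilon_i=\pm1$ be the direction in which $v_i\beta_iv_i^{-1}$ moves its line. For an interval $I$ of
syllables, let $\sigma_B(I)$ be the sum of $\varepsilon_ix_i$ over the syllables of $I$ on $B$. We call $I$
\emph{$q$-balanced} if $|\sigma_B(I)|\le q$ for all lines $B$ of level $j$.

Let $B=v\ell(\beta)$ have level $j$. By (H2) and Lemma~\ref{lem:short}(b), the change of $\pr_B$ along $I$ is
$\sigma_B(I)\tau(\beta)$ up to a short error, and $\tau(\beta)/\tau_B$ is small by Lemma~\ref{lem:short}(a). So $I$
is $q$-balanced for a small $q$ if and only if all these changes are short. Together with Lemma~\ref{lem:short}(c)
this gives a small number $P$, independent of the exponents, such that:
\begin{itemize}
\item if $w=1$, then $w$ is $P$-balanced;
\item if $I$ is the interval between two syllables on $B$, with or without these two, then $|\sigma_{B'}(I)|\le P$
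for all $B'\neq B$.
\end{itemize}

We partition an interval $I$ into \emph{blocks}. The syllables of $I$ on the line of its first syllable form one
block. The \emph{gaps} between consecutive members of this block, and the \emph{tail} after its last member, are
partitioned recursively. A gap is $P$-balanced, and the tail of a $q$-balanced interval is $(q+P)$-balanced. So if
$I$ is $q$-balanced, all intervals in the recursion are $(q+mP)$-balanced.

\begin{lemma}\label{lem:blocks}
Add multiples $\delta_i$ of $e$ to the exponents $x_i$, with $\sum\varepsilon_i\delta_i=0$ on every block. Then, for
every block, the product from its first to its last syllable keeps its value. In particular $I$ keeps its value.
\end{lemma}

\begin{proof}
By induction the gaps of the block keep their values. By (H3), $t=v_i\beta_i^{\varepsilon_ie}v_i^{-1}$ is the same for
all members $i$ of the block. Changing their exponents from right to left multiplies the end point on the left by
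$t^{\sum\varepsilon_i\delta_i/e}=1$.
\end{proof}

\begin{lemma}\label{lem:shorten}
From a $j$-expression $w$, $j\ge1$, and a small number $q$, a fast computation yields a $(j-1)$-expression $w'$ such
that $w=w'$ in $G$ whenever $w$ is $q$-balanced or $w'=1$. Consequently, equality of $j$-expressions in $G$ has a
fast test.
\end{lemma}

\begin{proof}
We may assume $q\ge P$. Then $w=1$ if and only if $w'=1$, so the second claim follows from the first by induction on
$j$.

\emph{Orientable groups.} By (H3) no element exchanges the ends of a line. So we can orient the lines such that all
$\varepsilon_i$ are $1$. Let $K=m(q+mP)$. For each base $\beta$ of level $j$, sort the prefix sums of the sequence of
exponents of the $\beta$-syllables. Replace each difference greater than $K$ between neighbouring values by the
number in $(K,K+e]$ that is congruent to it modulo $e$. The new prefix sums define small exponents
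$x_i'\equiv x_i \pmod e$. A sum of consecutive $\beta$-exponents is unchanged if its old or its new absolute value is
at most $K$. We obtain $w'$ by writing out the new syllables.

Let $w$ be $q$-balanced. In each interval of the block recursion, the sum of the $\beta$-exponents is a sum of at
most $m$ numbers $\sigma_B$, so it is unchanged. A block is such an interval minus its gaps and its tail. So the sum
over each block is unchanged, and $w=w'$ by Lemma~\ref{lem:blocks}. If $w'=1$, then the expression with exponents
$x_i'$ is $P$-balanced, and we exchange the roles of $x_i$ and $x_i'$.

\emph{Arbitrary groups.} The \emph{pattern} of an interval records which of its syllables lie on a common line, and
$\varepsilon_i\varepsilon_k$ for each such pair. Suppose that we know the patterns of both halves of an interval $I$.
The following procedure either fails or returns a $(j-1)$-expression with the value of $I$. It succeeds if $I$ is
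$q$-balanced.

Compute the blocks of each half; this is a reachability problem on intervals. In each block move multiples of $e$ to
the first syllable until all other exponents lie in $[0,e)$, and write those syllables out. Blocks inside gaps have
small sums, so we write out their first syllables as well. By Lemma~\ref{lem:blocks} the value is unchanged, and the
remaining syllables of one half lie on distinct lines. If $I$ is $q$-balanced, then the new expression is
$q'$-balanced for a small $q'$. We take $q'$ at least as large as the number $P$ of the new expression.

Choose $\theta\in[q',(m+1)q']$ such that no exponent has absolute value in $(\theta,\theta+q']$. Call a syllable
\emph{large} if the absolute value of its exponent exceeds $\theta$. If $I$ is $q$-balanced, each large syllable has
a partner on the same line in the other half. The partner runs in the opposite direction, and the absolute values of
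their exponents differ by at most $q'$, so it is large too. The interval between two partners is $q'$-balanced, so
its large syllables have their partners inside it. Hence the $k$-th large syllable $\beta^y$ to the left of the
middle is the partner of the $k$-th large syllable $\beta^{y'}$ to the right.

For each $k$ move $y$ and $y'$ towards $0$ by the same amount $e\lfloor|y|/e\rfloor$, and write out everything. Fail
if the syllables do not pair up or if an exponent remains above $\theta+e$ in absolute value. For each pair test
whether $\beta^{e\operatorname{sgn}y}\,t\,\beta^{e\operatorname{sgn}y'}=t$, where $t$ is the new expression between
the two syllables, and fail if not. These tests involve only $(j-1)$-expressions. By induction from the middle, they
succeed if $I$ is $q$-balanced, and whenever they succeed the value is unchanged.

We now compute patterns in $O(\log m)$ rounds, doubling the interval length in each. Two syllables lie on a common
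line if and only if they have the same base $\beta$ and the product between them conjugates $\beta^e$ to
$\beta^{\pm e}$; the sign is $\varepsilon_i\varepsilon_k$. We run the procedure on the interval between them and test
this condition. This finds only correct pairs. It finds all pairs that are consecutive on their line, because the
interval between these is $P$-balanced. The transitive closure gives the pattern. Each round starts again from $w$,
so sizes do not accumulate. Finally we run the procedure on $w$. If it fails, we return a fixed word different from
$1$ in $G$.
\end{proof}

\subsection{Comparing lines}

Let $g$ be a $j$-expression of infinite order, $j\geq1$. The \emph{path of $g$} is $\cdots ggg\cdots$, read through
the point $1$. It runs from one end $A^-$ of $A=\ell(g)$ to the other end $A^+$.

\begin{lemma}\label{lem:lower}
\begin{enumerate}[(a)]
\item Let $B\ne A$ have level $j$. If no syllable of the path lies on $B$, then $d_B(A^-,A^+)$ is short. Otherwise
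there is a first such syllable, and $d_B(A^-,v)$ is short for its starting point $v$.
\item Suppose that no syllable lies on $A$, and that $d_B(A^-,A^+)$ is short for all $B\ne A$ of level $j$. Then some
cyclic permutation of $g$ is $q$-balanced for a small $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lines $g^kB$ are pairwise distinct, so only finitely many syllables lie on $B$. Apply
Lemma~\ref{lem:orbit}, with the bound from Lemma~\ref{lem:short}(b), to the points $g^k$, $k\in\Z$, in the first
case, and to the points $g^kv$, $k\le0$, in the second.

(b) Take $y\in A$. It is close to a geodesic $[g^k,g^{k+N}]$ with $N$ constant. By (H1) it is at logarithmic
distance from $[v_0,v_0f]$ for some term $f$ of the path, starting at $v_0$. So $d_B(A^-,v_0)$ is short for every
$B\ne A$ of level $j$ on which $f$ does not lie. If $f$ is not a syllable, put $v=v_0$. If $f$ is a syllable on
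$B_0$, let $v$ be the start of the first syllable on $B_0$. By (a) and Lemma~\ref{lem:short}(c), $d_B(A^-,v)$ is
short for all $B\ne A$ of level $j$. Applying this to $g^{-1}B$ shows that $d_B(A^-,gv)$, and hence $d_B(v,gv)$, is
short. So the cyclic permutation read from $v$ to $gv$ is balanced.
\end{proof}

A \emph{lowering} of $g$ is the result of applying Lemma~\ref{lem:shorten}, with this $q$, to a cyclic permutation
$v^{-1}gv$, where $v$ is a prefix of $g$. In the situation of (b), one of the lowerings equals its $v^{-1}gv$ in $G$.
The algorithms below try all lowerings in parallel.

\begin{lemma}\label{lem:conj}
Let $g,h$ be $j$-expressions of infinite order whose lines have level greater than $j$. A fast computation yields a
list $U(g,h)$ of $j$-expressions such that every $u\in G$ with $u\ell(h)=\ell(g)$ lies in $\gen g\,U(g,h)$.
\end{lemma}

\begin{proof}
Let $u\ell(h)=\ell(g)=A$. We treat both $h$ and $h^{-1}$, so we may assume that $g$ and $uhu^{-1}$ move $A$ in the
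same direction. By Lemma~\ref{lem:short}(a), $\tau(g)=a\tau_A$ and $\tau(h)=b\tau_A$ with small $a,b$. By (H3),
\begin{equation}\label{eq:comm}
g^{eb}=uh^{ea}u^{-1}.
\end{equation}
So it suffices to list an element of $\gen gu\gen h$; afterwards we multiply the list by small powers of $h$. We
compare the path of $g$ with the $u$-translate of the path of $h$. Below, $g_1$ and $h_1$ denote prefixes of $g$ and
$h$.

Let $j=0$. By (H1) both paths pass at logarithmic distance from a given point of $A$. So we list all $g_1fh_1^{-1}$
with $f$ a word of logarithmic length.

Let $j\ge1$, and suppose that some line $B$ of level $j$, with base $\beta$, carries syllables of both paths. Let the
first ones start at $v\in\gen gg_1$ and $v'\in u\gen hh_1$. Then $v^{-1}v'$ stabilizes $\ell(\beta)$, so by induction
$v^{-1}v'=\beta^sf$ with a $(j-1)$-expression $f\in U(\beta,\beta)$. Now $d_B(v,v')$ is short by
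Lemma~\ref{lem:lower}(a), and $d_B(v\beta^s,v')$ is short by Lemma~\ref{lem:short}(a). So $s$ is small, and we list
all such $g_1\beta^sfh_1^{-1}$.

If there is no such line, then $d_B(A^-,A^+)$ is short for all $B$ of level $j$ by Lemma~\ref{lem:lower}(a). So
Lemma~\ref{lem:lower}(b) applies to $g$ and to $h$. We list $g_1U(g',h')h_1^{-1}$ for all $g_1,h_1$ and the
corresponding lowerings $g',h'$. Incorrect lowerings only add superfluous elements.
\end{proof}

\begin{lemma}\label{lem:root}
Let $g$ be a $j$-expression of infinite order. Let $\beta$ be a base of level at most $j$, or a $j$-expression of
infinite order whose line has level greater than $j$. A fast computation decides whether $\ell(g)\in G\ell(\beta)$.
If so, it finds a $j$-expression $u$, a small $r\geq1$ and a binary integer $y$ with $g^r=u\beta^yu^{-1}$.
\end{lemma}

\begin{proof}
We list triples $(u,r,y)$ and test them with Lemma~\ref{lem:shorten}. Assume $A=\ell(g)\in G\ell(\beta)$. If $A$ has
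level greater than $j$, then Lemma~\ref{lem:conj} and \eqref{eq:comm} give a correct triple. Here $y$ is small, so
$\beta^y$ can be written out for the test.

Now let $\beta$ be a base of level at most $j$. Lemmas~\ref{lem:orbit} and~\ref{lem:short}(a), applied to $\beta$,
show that $d_B(A^-,A^+)$ is short for all $B\ne A$ of level $j$. If no syllable of $g$ lies on $A$, we pass to the
lowerings of $g$ and use induction on $j$. Otherwise, after a cyclic permutation, $A=\ell(\beta)$. Orient $A$ by
$\beta$. We compute $\sigma=\sigma_A(g)$ by testing $v_i\beta^ev_i^{-1}=\beta^{\pm e}$ for each $\beta$-syllable. For
some small integers $b,t$ we have $\tau(\beta)=b\tau_A$, and the signed stable length of $g$ is
$(\sigma b+t)\tau_A$. By (H3), $g^{eb}=\beta^{e(\sigma b+t)}$. We try all small $b$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ac} and~\ref{thm:nc}]
We build the bases and rewrite the input in $d$ stages. Suppose that the bases of level at most $j$ are chosen and
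that all subexpressions of depth at most $j$ have been rewritten as $j$-expressions. Consider the powers $g^x$ of
depth $j+1$. If $g^e=1$, write out $g^{x\bmod e}$. Otherwise use Lemma~\ref{lem:root} to compare $g$ with the
existing bases. Compare the unmatched $g$ with each other, and make one of them from each orbit of lines a base of
level $j+1$. Now every $g$ has a base $\beta$ with $g^r=u\beta^yu^{-1}$. Replace $g^x$ by
$u\beta^{y\lfloor x/r\rfloor}u^{-1}g^{x\bmod r}$ and write out the last power. After $d$ stages we have a
$d$-expression, which we test with Lemma~\ref{lem:shorten}. This proves Theorem~\ref{thm:nc}, and it proves
Theorem~\ref{thm:ac} for orientable groups.

If $G$ is virtually orientable, let $H$ be an orientable normal subgroup of finite index $k$. We adapt the
finite-index argument of \cite{LW}. From the inside out, replace each power $g^x$ by
$(g^k)^{\lfloor x/k\rfloor}g^{x\bmod k}$, with $g^k$ and $g^{x \bmod k}$ written out. The size grows by a constant
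factor, and only elements of $H$ are now raised to powers. Hence the image of the expression in $G/H$ is that of its
string of letters. We reject if it is not trivial. Fix coset representatives, including $1$. Replace each occurrence
of a letter $a$ by the generator $tat'^{-1}$ of $H$, where $t$ represents the string of all letters to its left and
$t'$ represents $ta$. The product telescopes, so the value is unchanged. Thus $\PowWP_d(G)$ reduces to
$\PowWP_d(H)\in\AC(\WP(H))\subseteq\AC(\WP(G))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{sec:free}

Heavy paths reduce the evaluation of an expression to $O(\log n)$ rounds of recurrences $p_{j+1}=c_jp_j^{x_j}$ with
known $c_j$. Such a recurrence has two phases. While the $c_j$ can cancel much of $p_j^{x_j}$, the sequence keeps
returning to a polynomial set of elements that we can list in advance (Section~\ref{sec:caught}). Once this fails,
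there is essentially no further cancellation, and the words grow in a rigid pattern (Section~\ref{sec:escape}). We
first develop a data structure for such words. The constructions on words in Sections~\ref{sec:tables}
and~\ref{sec:ladders} have left--right mirror images, which we use freely.

\subsection{Programs and their tables}\label{sec:tables}

A \emph{program} is an acyclic set of variables, each of which is a letter or has a rule $X\to X_1X_2$. We identify a
variable with its word. The empty word is handled separately in the obvious way. Let
\[ \Ov(X,Y)=\{t\ge0\mid \text{$Y$ has a prefix of length $t$ that is a suffix of $X$}\}. \]
Let $t$ be the largest member of $\Ov(X,Y)\cap[2^i,2^{i+1})$. The other members correspond to periods of $Y[:t]$ below
$t/2$. By Fine and Wilf these are multiples of the smallest period $\pi$. So this set is an arithmetic progression.
If it has two or more members, then its difference is $\pi$, and $X$ ends with $s^2$ for a primitive word $s$ of
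length $\pi$. The \emph{table} of a program lists all lengths and, for all pairs of variables, these progressions
\cite{KRS}. In the following lemmas the input includes a program with its table.

\begin{lemma}\label{lem:periodic}
Let the variable $W$ end with $s^2$, where $s$ is primitive of given length $\pi$. For each variable $X$, the set
$O(X)=\bigcup_k\Ov(s^k,X)$ can be computed in $\NC$.
\end{lemma}

\begin{proof}
Below $2\pi$ the set agrees with $\Ov(W,X)$. It is closed under subtracting $\pi$, and by primitivity its members
$t\ge\pi$ are congruent modulo $\pi$. Say that $X$ \emph{fits} if there is a member $t_X\in[\pi,2\pi)$. It remains to
find $m(X)=\max O(X)$ for a fitting $X\to X_1X_2$.

If $X_1$ does not have period $\pi$, then $m(X)=m(X_1)$. Otherwise let $t=(t_X-|X_1|)\bmod\pi$. If $X_2$ fits with
$t_{X_2}=t+\pi$, then $m(X)=|X_1|+m(X_2)$. If not, then $m(X)$ is $|X_1|+t$ in case $t\in\Ov(W,X_2)$, and
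$|X_1|+t-\pi$ otherwise. Each value refers to at most one other value, so pointer jumping applies.
\end{proof}

\begin{lemma}\label{lem:lcp}
For variables $W,X,Y$, the function $f(t)=\lcp(X[t:],Y)$ on $\Ov(W,X)$ can be computed in $\NC$. Each progression,
with difference $\pi$, splits into at most three pieces: one on which $f$ is constant and $X[:t+f(t)]$ has period
$\pi$, a single point, and one on which $t+f(t)$ is constant.
\end{lemma}

\begin{proof}
Consider a progression with at least two members, and let $s$ be the suffix of $W$ of length $\pi$. Let $a$ be the
length of the longest prefix of $X$ with period $\pi$, and let $b=\lcp(Y,sss\cdots)$. For a member $t$, the word
$X[t:]$ follows $sss\cdots$ for exactly $a-t$ letters. So $f(t)=\min(a-t,b)$ unless $t=a-b$. Let $\tilde t$ be
$\max O(X)$ minus the largest multiple of $\pi$ in $O(Y)$. It is congruent to the members modulo $\pi$, and
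$|\tilde t-(a-b)|<\pi$. Hence $f(t)=b$ for members $t<\tilde t$, and $f(t)=a-t$ for members $t>\tilde t$. These are
the pieces. Call $(W,X,t,Y)$ \emph{special} if $t$ is the first member of its piece or $t=0$. There are polynomially
many special tuples, and every value of $f$ differs by a known number from the value at a special tuple.

Let $F(W,X,t,Y)=f(t)$, which is $0$ for $t=|X|$. For $X\to X_1X_2$ and $t'=|X_1|-t$ we have
\[
F(W,X,t,Y)=\begin{cases}
F(W,X_2,-t',Y)&\text{if }t'\le0,\\
t'+F(X_1,Y,t',X_2)&\text{if }0<t'\in\Ov(X_1,Y),\\
F(W,X_1,t,Y)&\text{otherwise.}
\end{cases}
\]
If $X$ is a letter and $t=0$, we exchange $X$ and $Y$, or compare directly if both are letters. Replace each tuple on
the right by its special tuple. This gives an acyclic graph of out-degree at most one on the special tuples, and we
add up the increments by pointer jumping.
\end{proof}

Our programs consist of \emph{layers}, of which there are three kinds. A \emph{product layer} adds variables
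$X\to X_1X_2$ with $X_1,X_2$ old. A \emph{power layer} adds $U^2,U^4,\dots,U^{2^k}$, by squaring, for old variables
$U$. The third kind is defined in Section~\ref{sec:ladders}.

\begin{lemma}\label{lem:layers}
The table can be extended to a product layer or a power layer in $\NC$.
\end{lemma}

\begin{proof}
For a product we have
\[ \Ov(X_1X_2,Y)=\Ov(X_2,Y)\cup\{t+|X_2| : t\in\Ov(X_1,Y),\ \lcp(Y[t:],X_2)=|X_2|\}. \]
Lemma~\ref{lem:lcp} and its mirror image give all entries in which one variable is old. The proofs of
Lemmas~\ref{lem:periodic} and~\ref{lem:lcp} use only entries whose first argument is $W$ or occurs on the right side
of a rule. So we can now apply the formula to new $Y$ as well. In each dyadic interval, the smallest and the two
largest members determine the progression.

For powers, first add the squares $U^2$ in a product layer. The length of the primitive root $s$ of $U$ can be read
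from $\Ov(U,U)$. The set $\Ov(U^k,U^k)$ consists of $\Ov(U,U)$ and the multiples of $|s|$ up to $k|U|$. In general
$\Ov(U^k,Y)=O(Y)\cap[0,k|U|]$. We apply Lemma~\ref{lem:periodic} with $W=U^2$, and its mirror image, first to old $Y$
and then to new $Y$.
\end{proof}

\subsection{Ladders}\label{sec:ladders}

A \emph{ladder} of length $m$ consists of a non-empty word $Z_0$, words $D_0,\dots,D_{m-1}$, and integers
$x_0,\dots,x_{m-1}\ge2$. It defines the following generalization of the Zimin words:
\[ P_l=Z_lD_l,\qquad Z_{l+1}=P_l^{x_l-1}Z_l=Z_lD_lZ_l\cdots D_lZ_l . \]
The ladder is \emph{separated} if $D_l\ne D_{l+1}$ for all $l$, and $Z_0D_iZ_0$ is neither a prefix nor a suffix of
$Z_0D_lZ_0$ whenever $D_i\ne D_l$. A separated ladder stays separated if we start it at a later $Z_s$.

A \emph{ladder layer} adds ladders whose words $Z_0,D_l$ are old variables and whose words $P_l$ are primitive. The
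new variables \emph{of index $l$} are $P_l$, its repeated squares $P_l^{2^i}$ with $2^i<x_l$, and the products
$P_l^aZ_l$ that assemble $Z_{l+1}$ from the binary expansion of $x_l-1$. Below, $h$ is the number of layers, and $n$
bounds the lengths of all ladders and the bit lengths of all numbers.

A position $k$ of a variable $X$ is \emph{visible} if $k=t+\lcp(X[t:],Y)$, where $t\in\Ov(W,X)$, $W$ is a variable,
and $Y$ is a variable or empty.

\begin{lemma}\label{lem:cut}
Let $h$ be polylogarithmic. For a visible position $k$ of $X$, we can write $X[:k]$ and $X[k:]$ in $\NC$ as products
of $O(nh)$ powers of variables. For an arbitrary position $k$ we can do so at some position in $[31k/32,k]$.
\end{lemma}

\begin{proof}
Let $k$ be visible by means of $W,t,Y$, and let a variable $X'$ occur in $X$ at position $b$ with $b\le k<b+|X'|$.
We claim that $k-b$ is visible in $X'$. This is clear if $b\le t$ or $b=k$. Otherwise $X'[:k-b]$ is a factor of $Y$.
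If $Y$ ends with this factor, then $k-b\in\Ov(Y,X')$. If not, then $Y$ continues with a different letter than $X'$.
The factor together with this letter crosses the boundary between $Y_1$ and $Y_2$ in some rule $Y'\to Y_1Y_2$. Then
$Y_1,Y_2$ serve as the new $W,Y$.

We descend from $X$ to the letter at position $k$ and collect what lies to the left and to the right. A product layer
takes one comparison and a power layer one division. In a ladder variable of index $l$, one division leads to a copy
of $D_l$ or of $Z_l$. Suppose that we are at position $k$ of $Z_l$. If $k<|Z_0|$, we leave the layer. Otherwise take
the largest $i$ with $k\ge|Z_i|$, so that $k$ lies in the prefix $Z_{i+1}$, and put $k'=k\bmod|P_i|$. If
$k'\ge|Z_i|$, we leave the layer through $D_i$. If not, then $k\ge|P_i|$, and we \emph{jump} to position $k'$ of
$Z_i$.

By Lemma~\ref{lem:lcp}, the visible positions of $Z_{i+1}$ form polynomially many computable progressions. Suppose
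that one of them, with difference $\pi$, has two members that are at least $|P_i|$. Then a prefix of $P_iP_i\cdots$
of length $|P_i|+\pi$ has period $\pi$. By Fine and Wilf and primitivity, $|P_i|$ divides $\pi$. So each progression
yields at most one target $(i,k')$. Hence pointer jumping finds all jumps in a layer at once.

For arbitrary $k$, perform the descent step by step, stop after five jumps in total, and cut at the start of the
current variable. Each jump at least halves the position, so the error is at most $k/32$.
\end{proof}

By a \emph{string operation} we mean a concatenation, a power, or one of these cuts. This includes the removal of a
prefix or suffix that is given as a variable. Equality of variables can be read from the table. As long as $h$ is
polylogarithmic in $n$, polynomially many string operations can be performed simultaneously in $\NC$. Together they
add $O(\log n)$ product and power layers, and each adds $n^{O(1)}$ variables, whatever the size of the program. We
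assume from now on that $h$ is polylogarithmic.

\begin{lemma}\label{lem:old}
Let a separated ladder be given by variables $Z_0,D_l$ of a program $\mathcal G$. In $\NC$ we can find an index $s$
and construct variables for $Z_0,\dots,Z_s$, each by $O(1)$ string operations on $\mathcal G$, such that $s=m$ or
$Z_s$ is not a factor of any variable of $\mathcal G$.
\end{lemma}

\begin{proof}
For $l\le m-2$ let $\lambda_l$ be the longest common suffix of $Z_0D_l$ and $Z_0D_{l+1}$, and let $\rho_l$ be the
longest common prefix of $D_lZ_0$ and $D_{l+1}Z_0$. Put $M=\lambda_lZ_l\rho_l$. We know $|M|$. The word $Z_{l+2}$
contains $Z_lD_lZ_lD_{l+1}Z_lD_lZ_l$. By separation it therefore contains $aMb$ and $a'Mb'$ with letters $a\ne a'$ and
$b\ne b'$.

Suppose that $Z_{l+2}$ is a factor of a variable of $\mathcal G$. Then these two words cross the boundaries in rules
$X\to X_1X_2$ and $Y\to Y_1Y_2$. By symmetry we may write $M=M_1M_2M_3$, with the boundary of $Y$ after $M_1$ and that
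of $X$ after $M_1M_2$. Then $t=|M_2|\in\Ov(X_1,Y_2)$ and $|M_3|=f(t):=\lcp(Y_2[t:],X_2)$. Likewise $|M_1|$ is the
length $f'(t)$ of the longest common suffix of $X_1[:|X_1|-t]$ and $Y_1$. Thus
\[
M=Y_1[|Y_1|-f'(t):]\;Y_2[:t+f(t)]=X_1[|X_1|-t-f'(t):]\;X_2[:f(t)].
\]
By Lemma~\ref{lem:lcp}, each progression splits into $O(1)$ pieces on which $f$ and $f'$ are affine with slope $0$ or
$-1$. If exactly one slope is $-1$, then one of the two formulas shows that $M$ does not depend on $t$. Otherwise
$t+f(t)+f'(t)$ is strictly monotone, and $|M|$ determines $t$. Running through all $X,Y$ and all pieces, and removing
$\lambda_l$ and $\rho_l$, we construct polynomially many candidates for $Z_l$.

For each candidate $Z$ for $Z_l$, and for $Z=Z_0$ if $l=0$, construct $(ZD_l)^{x_l-1}Z$ and compare it with the
candidates for $Z_{l+1}$. Pointer jumping from $Z_0$ identifies $Z_0,\dots,Z_l$, where $l+3>m$ or $Z_{l+1}$ is not a
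candidate. In the latter case $Z_{l+3}$ is not a factor of a variable of $\mathcal G$. Put $s=\min(l+3,m)$, construct
the at most three missing words, and discard the unused candidates.
\end{proof}

For $l\le m$, the word $Z_m$ is by definition an alternating product of copies of $Z_l$ and words $D_i$, $i\ge l$. We
call these copies \emph{standard}.

\begin{lemma}\label{lem:rigid}
Consider a separated ladder with $m\ge5$ in which $Z_0$ is not a factor of any $D_l$.
\begin{enumerate}[(a)]
\item Every occurrence of $Z_5$ in $Z_m$ starts at a standard copy of $Z_4$.
\item The suffixes of $Z_m$ that start at a standard copy of $Z_4$ and are also prefixes are exactly the words
$P_l^aZ_l$ with $4\le l<m$ and $0\le a<x_l$.
\item $P_l$ is primitive for $l\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Z_2$ the word $Z_0$ is followed once by $D_0Z_0$ and once by $D_1Z_0$. By separation, $Z_2$ has no period
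$\pi\le|Z_0|$. Hence neither has $Z_3$ or $Z_4$.

\emph{$P_4$ is primitive.} Suppose $P_4=r^t$ with $t\ge2$, and let $x=x_3$. In $P_4^2$ the word $w=P_3^{x-2}Z_3$ is
followed once by $D_3Z_0$ and once by $D_4Z_0$. So $|w|<|r|$, and $w$ is a prefix of $r$. Let $N\ge8$ be the largest
number of disjoint occurrences of $Z_0$ in $Z_3$. Then $r^t$ has $t(x-1)N$ disjoint occurrences. On the other hand
$P_4$ is a product of $x$ copies of $Z_3$ and $x$ words without an occurrence, so it has at most $x(N+2)$. This forces
$t=x=2$, that is, $Z_3D_3Z_3D_4=r^2$. Since $D_3\ne D_4$, their lengths differ. After a rotation we may assume
$|D_4|-|D_3|=2\delta>0$. The second $r$ begins with a copy of $Z_3$ that starts $\delta$ letters after the second
$Z_3$ and ends $\delta$ letters inside $D_4$. This copy ends with $Z_0$, so $\delta<|Z_0|$. But $\delta$ is a period
of $Z_3$, a contradiction.

(a) Consider an occurrence of the prefix $Z_4D_4Z_4$ of $Z_5$. Suppose that it shares at least $|P_4|$ letters with a
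standard copy of $Z_5$. By primitivity their starting positions are congruent modulo $|P_4|$. So one of its two copies
of $Z_4$ is standard, and by separation the other is too.

Otherwise let $Q$ be the last standard copy of $Z_5$ that starts no later than the occurrence. It is followed by some
$D_l$ and a standard copy $Q'$. As both share fewer than $|P_4|$ letters with the occurrence, its first $Z_4$ ends
before $Q'$ starts, and $Q$ ends before its second $Z_4$ starts. So the stretch between the end of $Q$ and the end of
the first $Z_4$ lies in $D_l$ or in the $D_4$ of the occurrence. A copy of $Z_0$ ends at the right end of this stretch,
so its length $\delta$ is less than $|Z_0|$. If $\delta>0$, it is a period of $Z_4$. So $\delta=0$, and the first
$Z_4$ is standard.

(b) Regard the distinct words $D_l$ as letters, and put $R_4=1$ (the empty word) and
$R_{l+1}=(R_lD_l)^{x_l-1}R_l$. By separation, the suffixes in question correspond to the borders of $R_m$. All words
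$(R_lD_l)^aR_l$ are borders. To exclude others, it suffices to show that $R_lD_lR_l$ has no period $\pi\le|R_l|$. This
is trivial for $l=4$. For $l>4$, such a period gives a non-trivial rotation of $R_lD_l$ that starts with $R_l$. By
counting letters it equals $R_lD_l$, which is then a proper power. But $R_lD_l$ differs from the proper power
$(R_{l-1}D_{l-1})^{x_{l-1}}$ exactly in its last letter. This contradicts Fine and Wilf, applied to the common prefix
$R_l$.

(c) If $l\ge5$ and $P_l$ is a proper power, then $P_lZ_l$, and hence $Z_m$, has a border of length strictly between
$|Z_l|$ and $|P_lZ_l|$. This contradicts (a) and (b).
\end{proof}

\begin{proposition}\label{prop:ladders}
Let polynomially many separated ladders be given by variables. In $\NC$ we can extend the program and its table by
variables for their top words $Z_m$. This adds $O(\log n)$ layers, and $n^{O(1)}$ variables per ladder.
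\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:old} to each ladder and restart it at $Z_s$. Unless the ladder is finished, $Z_0$ is now not a
factor of any $D_l$. Construct up to five more words $Z_1,\dots,Z_5$ by string operations. By
Lemma~\ref{lem:rigid}(c), the unfinished ladders, started at $Z_5$, form a ladder layer. We compute its table in three
steps.

\emph{A ladder variable $X$ and a variable $Y$ of a program with known table.} Apply Lemma~\ref{lem:old} temporarily
to that program. If $X$ has index $l<s$, construct it by string operations. If $l\ge s$, then $X$ starts with $Z_s$
and ends with $Z_s$ or $Z_sD_l$. As $Z_s$ does not occur in $Y$, we may replace $X$ by these words in $\Ov(Y,X)$ and
$\Ov(X,Y)$.

\emph{Two variables $X,Y$ of one ladder.} Both are prefixes of $Z_m$, so $\Ov(X,Y)=\Ov(X,Z_m)\cap[0,|Y|]$. The members
up to $|Z_5|$ form $\Ov(X,Z_5)$ and are known from the first step. Lemma~\ref{lem:rigid} gives the larger ones. For
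$X=P_l^aZ_l$ they are the lengths of the words $P_i^bZ_i$, $i\ge4$, that are no longer than $X$. For $X=P_l^a$ they
are the lengths of the words $P_i^bZ_iD_l$, with $i\ge4$ and $b<x_i-1$, that are no longer than $X$ and are prefixes
of $Z_m$. Since $D_l$ does not contain $Z_0$, the last condition says that $D_l$ is a prefix of $D_iZ_0$, which we can
test.

\emph{Variables of two ladders.} By the first two steps we know the table of the old program together with any one
ladder. Apply the first step to this program and the other ladder, for all pairs in parallel.
\end{proof}

\subsection{Recurrences in the free group}\label{sec:escape}

We may assume that $F$ has rank at least two. An element of $F$ is represented by a variable for its reduced word. We
keep a variable for the inverse of every variable. For this, product and power layers are simply duplicated. A ladder
is added together with the separated ladder of the words $Z_0^{-1},D_l^{-1}$, and one product layer and one power layer
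then supply the inverses of the $P_l^{2^i}$.

The cancellation in a product $gg'$ has length $\lcp(g^{-1},g')$, and the cyclic reduction of $g$ removes
$\lcp(g,g^{-1})$ letters at each end. So products, powers, primitive roots, and medians of three points in the Cayley
tree take $O(1)$ string operations. An element $g\ne1$ translates its \emph{axis} $A(g)$ in this tree by its cyclically
reduced length $\|g\|$. We use the following elementary facts.
\begin{enumerate}[(T1)]
\item The stabilizer of $A(g)$ is generated by the primitive root of $g$. Distinct axes $A(g),A(g')$ do not share a
segment of length $\|g\|+\|g'\|$.
\item If a subtree $S$ meets $g^xS$, $x\ge1$, then $S\cap A(g)$ contains a segment $[y,g^xy]$.
\item If an edge and its $g$-image point the same way along a line, both lie on $A(g)$. If $g^{-1}y,y,gy$ lie on a
line, then $y\in A(g)$.
\item Finitely many subtrees that meet pairwise have a common point.
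\end{enumerate}

A \emph{frame} is the convex hull of finitely many axes; it is given by a list of elements. A frame has no leaves, and
its ends are the ends of these axes. Its vertices of degree at least three are its \emph{marks}. They are the medians
of triples of ends. By (T1), an end of $A(g)$ can be replaced in all computations by a point $g^{\pm N}$, where $N$ is
a constant multiple of the lengths involved. So we can compute marks and nearest points of frames, and test whether two
frames meet.

We now fix a recurrence
\begin{equation}\label{eq:rec}
p_{j+1}=c_j\,p_j^{x_j}\qquad(0\le j<m)
\end{equation}
with given $p_0$, $c_j\ne1$ and $x_j\ge2$. We assume $m\le n$ and that $|p_0|$, all $|c_j|$ and $\prod x_j$ are
$2^{O(n)}$. Let $\cD$ consist of $1$ and all $(c_jc_{j-1}\cdots c_i)^{\pm1}$. For a frame $S$ let $S^+$ be the hull of
all $dS$, $d\in\cD$. Let $T_0$ be the frame of the axes $A(dd')$ and $dd'A(a)$, where $d,d'\in\cD$ and $a\in\Sigma$
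(omitting the former if $dd'=1$). It contains all points $dd'$ and is not a single line. Put $T=T_0^+$. We call an
index $j<m$ \emph{caught} if $T$ meets $p_j^{x_j}T$.

\begin{lemma}\label{lem:escape}
If $s$ is not caught, then $p_m$ can be computed from $p_s$ by $O(1)$ rounds of string operations and one application
of Proposition~\ref{prop:ladders}.
\end{lemma}

\begin{proof}
Let $z=p_s^{x_s}$ and $d_j=c_{j-1}\cdots c_s$ for $s<j\le m$. By induction,
\begin{equation}\label{eq:zimin}
p_j=d_jz_j,\qquad\text{where } z_{s+1}=z \text{ and } z_{j+1}=(z_jd_j)^{x_j-1}z_j .
\end{equation}
Order the segment $R=[1,z]$ from $1$ to $z$. The trees $T$ and $zT$ meet it in disjoint initial and final segments. We
claim that some edge of $R$ outside $T_0\cup zT_0$ lies on all axes $A(zd_j)$ and points in their direction of
translation.

Let $d$ be one of the $d_j$ and $w=zd$. Let $\lambda$ be the last point of $R$ in $[1,d^{-1}]$ and $\rho$ the first
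point of $R$ in $z[1,d]$. Then $\lambda<\rho$ and $w\lambda\in z[1,d]$. We define a segment
$[\lambda_d,\rho_d]\subseteq R\cap A(w)$ of positive length, directed like $w$.
\begin{itemize}
\item \emph{Type 1:} $w\lambda\ne\rho$. The translates of $[\lambda,\rho]\cup[\rho,w\lambda]$ under $\gen w$ join
without backtracking, so they form $A(w)$. Put $\lambda_d=\lambda$ and $\rho_d=\rho$.
\item \emph{Type 2:} $w\lambda=\rho$. Then $A(w)$ meets $[\lambda,\rho]$ in a segment $[\lambda_d,\rho_d]$ with
$\rho_d=w\lambda_d$, and $w$ maps $[\lambda,\lambda_d]$ onto $[\rho_d,\rho]$.
\end{itemize}
We have $\rho_d\notin T_0$ and $\lambda_d\notin zT_0$. For type 1 this is clear. For type 2, $\rho_d\in T_0$ would
give $\lambda_d\in T_0$ and so $\rho_d=zd\lambda_d\in T\cap zT$. Similarly $\lambda_d\in zT_0$ would give
$\rho_d\in zT_0$ and so $\lambda_d=d^{-1}z^{-1}\rho_d\in T\cap zT$.

Next we show $\lambda_d<\rho_{d'}$ for any two such elements $d,d'$. Suppose $\mu:=\rho_{d'}\le\lambda_d$. Since
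$\mu\notin T_0$ and $\lambda_d\notin zT_0$, both $d$ and $d'$ have type 2, and $\mu\in[\lambda,\lambda_d]$. So
$w\mu\in R$ and $w\mu\ge\rho_d>\mu$. We have $w\mu\notin z[1,d']$, because otherwise $\mu\in d^{-1}[1,d']\subseteq
T_0$. Hence $(zd')^{-1}$ maps $w\mu$ into $[1,\lambda_{d'}]$. In other words, $g=d'^{-1}d$ maps $\mu$ to an earlier
point of $[1,\mu]$. In particular $g\ne1$. As $A(g)\subseteq T_0$, the points $\mu$ and $g\mu$ are off $A(g)$, and
they have different projections to it. So $g\mu$ lies between $1$ and $A(g)$. Then $\mu\in[g^{-1},1]\subseteq T_0$, a
contradiction.

This proves the claim, and we can find such an edge $\epsilon=[\mu,\mu a]$ by computing medians. Each
$\mu^{-1}zd_j\mu$ is then a cyclically reduced word $aD_j$. All products of these words are reduced.

Suppose that $D_i\ne D_j$ and that $aD_ia$ is a prefix of $aD_ja$. Then $zd_i\epsilon$ lies on $A(zd_j)$ and points
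forward, and hence so does $d_j^{-1}d_i\epsilon$. By (T3), $\epsilon\subseteq A(d_j^{-1}d_i)\subseteq T_0$, which is
false. If $aD_ia$ is a suffix of $aD_ja$, the same argument for $(zd_i)^{-1}\epsilon$ gives
$\epsilon\subseteq zA(d_jd_i^{-1})\subseteq zT_0$, which is also false.

Consider the ladder with first word $Z_{s+1}=a$, words $D_j$ and exponents $x_j$, $s<j<m$. Merge consecutive steps with
equal $D_j$ by multiplying their exponents. This does not change the top word $Z_m$, and the ladder becomes separated.
By \eqref{eq:zimin}, $p_m=d_m\mu\,Z_mD_m\,\mu^{-1}d_m^{-1}$.
\end{proof}

\subsection{Candidates for caught indices}\label{sec:caught}

For $p_j\ne1$ write $A_j=A(p_j)$ and $q_j=\|p_j\|$. If $j$ is caught, then $T\cap A_j$ has length at least $x_jq_j$ by
(T2). Let $T_1=T^{++}$. We first show that these segments cannot avoid the marks for long.

\begin{lemma}\label{lem:anchor}
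If $j,\dots,j+3$ are caught and $p_j,\dots,p_{j+3}\ne1$, then one of $A_j,\dots,A_{j+3}$ contains a mark of $T_1$.
\end{lemma}

\begin{proof}
Suppose not, and take $j=0$ to simplify notation. Then no $A_i$ and no $c_iA_i$, $i\le3$, contains a mark of $T^+$.
Let $J_i=T^+\cap A_i$. This segment is finite: otherwise $A_i$ would be one of the axes of $T^+$ by (T1), and would
contain a mark.

Let $i\le2$. The lines $A_i$ and $c_iA_i=p_{i+1}A_i$ both meet $T^+$. If they were disjoint from $A_{i+1}$, their
bridges to $A_{i+1}$ would lie in $T^+$ and end at two points of $J_{i+1}$ at distance $q_{i+1}$. As
$|J_{i+1}|\ge2q_{i+1}$, one of these points would be interior to $J_{i+1}$, and so a mark. Hence both lines meet
$A_{i+1}$. By (T4), $J_i$ and $T^+\cap c_iA_i$ meet $J_{i+1}$. So all these segments lie in one component $E$ of $T^+$
minus its marks. Every line in $T^+$ that meets $E$ contains $E$.

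Take $y\in T\cap A_i$ and a line $\ell\subseteq T$ through $y$. Both $y$ and $c_iy$ lie in $E$, so both $\ell$ and
$c_i\ell$ contain $E$. Thus $c_i^{-1}y,y,c_iy\in\ell$, and $y\in A(c_i)$ by (T3). Since $A(c_i)\subseteq T$, we get
$E\subseteq A(c_i)$. So $J_l=A_l\cap A(c_i)$ for all $l\le3$. Put $k_l=|J_l|-q_l\ge(x_l-1)q_l$. By (T1),
$k_0<\|c_i\|$.

The element $p_{i+1}$ translates the segment $J_{i+1}\cap p_{i+1}^{-1}J_{i+1}$, of length $k_{i+1}>0$, along $A(c_i)$.
Hence so does $p_i^{x_i}=c_i^{-1}p_{i+1}$. By (T3) the segment and its image under $p_i^{x_i}$ lie in $J_i$. This gives
\[ k_i\ge k_{i+1}+(x_i-1)q_i\qquad\text{and}\qquad\|c_i\|\le x_iq_i+q_{i+1}. \]
Therefore $\sum_{l=0}^3(x_l-1)q_l\le k_0<x_iq_i+q_{i+1}$, and so $q_0+q_1+q_2+q_3<2q_i+q_{i+1}$. For $i=0$ this
implies $q_2<q_0$, and for $i=2$ it implies $q_0<q_2$.
\end{proof}

\begin{lemma}\label{lem:pin}
From a frame $S\supseteq T$ we can compute, by $O(1)$ rounds of string operations, polynomial-size sets $\cC(S)$ of
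elements and $\cL(S)$ of axes with the following property. If $j,j+1$ are caught, $p_j,p_{j+1}\ne1$, and $A_j$ contains
a mark of $S$, then $p_j\in\cC(S)$ or $A_j\in\cL(S)$.
\end{lemma}

\begin{proof}
Write $p,A,q,c$ for $p_j,A_j,q_j,c_j$, and let $J=S\cap A$.

\emph{Step 1: finding a coset.} A subsegment of $J$ of length $2q$ contains a mark. It lies on a line between two ends
of $S$, which we parametrize by $\Z$ with the mark at $0$. We run through all marks and all such lines. Cut the line
approximately at the positions $\pm\lfloor(33/32)^i\rfloor$, using Lemma~\ref{lem:cut}. Every integer $k$ in the
relevant range $|k|\le2^{O(n)}$ is then within $|k|/8$ of $0$ or of a cut point. So two of these points $u,v$ lie in
$J$ and have distance at least $q$.

The label $V$ of $[u,v]$ has period $q$. So $t=|V|-q\in\Ov(V,V)$ and $p^{\pm1}=g_t:=uV\,V[:t]^{-1}u^{-1}$. Let $t_0$ be
the first member of the progression of $t$, where $0$ counts as a progression of its own. Put $g_{t_0}^{\pm1}$ into
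$\cC(S)$. If $t=t_0+i\pi$ with $i>0$, then $V[:t]=r^iV[:t_0]$ for the primitive, cyclically reduced word $r=V[:\pi]$.
So $g_t=g_{t_0}(uru^{-1})^{-i}$. The axis of $uru^{-1}$ contains $u$, and $u,g_tu\in J$. We also list the inverse
cosets. This gives polynomially many pairs $(g,\gamma)$, with $\gamma$ not a proper power, such that for one of them
$p\in g\gen\gamma$, and both $L=A(\gamma)$ and $L'=gL=pL$ meet $J$. Put all these $L$ into $\cL(S)$. We may assume
$L\ne A$, and then $L'\ne L$.

\emph{Step 2: finding the element in the coset.} Let $\kappa=\|\gamma\|$, let $S'$ be the hull of $S\cup L\cup L'$, and
let $S^*=S'^+$. Call $g\gamma^k$ \emph{pinned} if it maps a mark $y$ of $S^*$ to within distance $12\kappa$ of a mark
$y'$ of $S^*$. The projections of $y$ and $g^{-1}y'$ to $L$ then determine $k$ up to an error of $12$. So we can put
all pinned elements into $\cC(S)$. Moreover, if $c_ig=\gamma^{k_0}$ for some $i$, then
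$(g\gamma^k)c_i(g\gamma^k)=g\gamma^{2k+k_0}$. We also add all $g\gamma^k$ for which this element is pinned. It remains
to show that $p$ is pinned, or that $cg\in\gen\gamma$ and $pcp$ is pinned.

Parametrize $A$ so that $p$ adds $q$. Let $A\cap L=[a,b]$, so that $A\cap L'=[a+q,b+q]$. By (T1), $L\cap L'$ is empty
or shorter than $2\kappa$, so $b<a+q+2\kappa$. Both $b$ and $a+q$ are within $2\kappa$ of a mark of $S^*$. Indeed, if
$b<a+q$ they are marks themselves, and otherwise they lie in $L\cap L'$, whose endpoints are marks. So $p$ is pinned
if $a$ or $b+q$ is within $10\kappa$ of a mark.

Assume that this is not the case. Then $q>8\kappa$. The frame $S^*$ coincides with $L$ in the ball of radius $10\kappa$
around $a$, and with $L'$ in the ball of radius $10\kappa$ around $b+q$. As $J$ meets $[a,b]$, we get
$J\subseteq[a,b+q]$. So $x_jq\le b+q-a<2q+2\kappa$. Hence $x_j=2$ and $a+q\le b$, and $p^2a$ is within $2\kappa$ of
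$b+q$. In the ball of radius $8\kappa$ around $a$, the subtree $S^*\cap p^{-2}S^*$ therefore coincides with
$K=L\cap p^{-1}L$. The segment $K$ contains $a$ and is shorter than $2\kappa$. So $S^*\cap p^{-2}S^*=K$.

Let $p'=p_{j+1}=cp^2$. As $j+1$ is caught, there is a point $y$ with $y,p'y,p'^2y\in T$. From $p^2=c^{-1}p'$ and
$c^{-1}T\subseteq S^*$ we get $y,p'y\in K$. The line $c^{-1}L\subseteq S^*$ contains $c^{-1}p'y=p^2y$, which is within
$4\kappa$ of $b+q$. So it shares a segment of length $12\kappa$ with $L'$. By (T1), $c^{-1}L=L'$ and
$cg\in\gen\gamma$. Finally, $pcp$ maps $py$ to $pp'y$, and both points lie in $pK=L\cap L'$. So $pcp$ moves an endpoint
of $L\cap L'$, which is a mark, by at most $4\kappa$. Hence it is pinned.
\end{proof}

\begin{lemma}\label{lem:cand}
By $O(1)$ rounds of string operations we can compute a set $\cC$ of $n^{O(1)}$ elements with the following property.
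Let $j-1,\dots,j+4$ be caught, and suppose that $p_{j-1}=1$ or that $p_{j-1}$ and $p_j$ do not commute. Then one of
$p_j,\dots,p_{j+4}$ lies in $\cC$.
\end{lemma}

\begin{proof}
For $k=1,2$ let $T_{k+1}=S^+$, where $S$ is the hull of $T_k$ and the axes in $\cL(T_k)$. Let $\cC_0$ consist of $1$,
the sets $\cC(T_1)$ and $\cC(T_2)$, and all $y'y^{-1}$ for marks $y,y'$ of $T_3$. Let $\cC$ consist of $\cC_0$ and all
$c_ig^{x_i}$ with $g\in\cC_0$. It suffices to find one of $p_{j-1},\dots,p_{j+4}$ in $\cC_0$. Suppose that there is
none.

By Lemmas~\ref{lem:anchor} and~\ref{lem:pin}, $A_i\in\cL(T_1)$ for some $i\in[j,j+3]$. Take the least such $i$. Then
$L=A_i$ differs from $A=A_{i-1}$. Write $p=p_i$, $c=c_{i-1}$ and $z=p_{i-1}^{x_{i-1}}$, so that $p=cz$. It suffices to
find a point $y\notin L$ with $y,py\in T_3$. For then the projection of $y$ to $L$ and its $p$-image are marks of
$T_3$, and $p\in\cC_0$.

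If $A$ misses $L$, take $y\in A$ with $y,zy\in T$; then $py\in cT\subseteq T_3$. If $A$ meets $L$, then $T_2$ contains
$L$ and $c^{-1}L=zL$, which meet $A$ in distinct translates of a finite segment. So an endpoint of $A\cap L$ is a mark
of $T_2$. By Lemma~\ref{lem:pin}, $A\in\cL(T_2)$. So $T_3$ contains $A$ and $cA=pA$, and any $y\in A\setminus L$ will
do.
\end{proof}

\begin{proposition}\label{prop:rec}
Polynomially many recurrences \eqref{eq:rec} can be evaluated simultaneously in $\NC$. This adds $O(\log^2n)$ layers,
and $n^{O(1)}$ variables per recurrence.
\end{proposition}

\begin{proof}
Compute $\cD$ in $O(\log n)$ rounds of multiplications, and then $\cC$. We define a graph on the pairs $(i,g)$ with
$0\le i\le m$ and $g\in\cC\cup\{p_0\}$. To find the successor of $(i,g)$, we run the recurrence from $p_i=g$ as follows.

If $g=1$, put $j=i+1$. Otherwise let $\gamma$ be the primitive root of $g$, and let $j>i$ be least with
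$c_{j-1}\notin\gen\gamma$, or $j=m+1$ if there is no such index. Then $p_i,\dots,p_{j-1}$ are powers of $\gamma$. Their
exponents satisfy an affine recurrence over $\Z$, which we solve by iterated addition and multiplication. In both cases
we compute $p_{j-1},\dots,p_{j+4}$, as far as they exist, by $O(1)$ string operations. If $j+4<m$ and $p_l\in\cC$ for
some $l\in[j,j+4]$, then the first such $(l,p_l)$ is the successor. Otherwise there is none.

Pointer jumping from $(0,p_0)$ visits only true values of the recurrence and ends at a pair without successor. If
$j+4\ge m$ for this pair, we have computed $p_m$. Otherwise $p_{j-1}=1$, or $p_{j-1}$ and $p_j$ do not commute. By
Lemma~\ref{lem:cand}, one of the indices $j-1,\dots,j+4$ is not caught. We find it and apply Lemma~\ref{lem:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let the input have size $n$. Delete powers with exponent $0$, push signs down to the letters, and drop exponents $1$.
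This gives a binary syntax tree with $O(n)$ nodes in which all exponents are at least $2$. Split the tree into heavy
paths by joining each inner node to a child with a largest subtree. Every path from the root meets $O(\log n)$ heavy
paths. So we can evaluate the top nodes of all heavy paths in $O(\log n)$ rounds, if in each round we can evaluate the
paths whose side branches are already known.

Multiply together the side branches between consecutive powers on such a path. The path becomes a recurrence
$w_{j+1}=a_jw_j^{x_j}b_j$ with known $w_0,a_j,b_j$. Put $u_j=b_0\cdots b_{j-1}$ and $p_j=u_jw_ju_j^{-1}$. Then
$p_{j+1}=c_jp_j^{x_j}$ with $c_j=u_jb_ja_ju_j^{-1}$. A step with $c_j=1$ is merged with the next one by multiplying
exponents; if there is no next step, it is a final power. Now Proposition~\ref{prop:rec} applies.

It remains to check sizes. The values of subexpressions have length $2^{O(n)}$, and hence so have all words constructed
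from them in one round. Each round adds $O(\log^2n)$ layers, so there are always $O(\log^3n)$ layers, as we assumed.
Each round keeps $n^{O(1)}$ new variables, with an exponent that does not depend on the round. The only constructions
whose number depends on the size of the current program are temporary: they serve to select candidates in
Lemma~\ref{lem:old} or to compute table entries. So all programs and tables have polynomial size. We obtain a variable
for the reduced word of the input, and the input equals $1$ if and only if this word is empty.
\end{proof}

\section{Further Research}

Two parts of the questions from \cite{LW} remain open. For hyperbolic groups that are not virtually orientable we have
shown membership in $\NC$, but no $\mathsf{AC}^0$-reduction to the word problem. The only obstacle is
Lemma~\ref{lem:shorten}, where we spend $O(\log n)$ rounds to find the relative directions of syllables on a common
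line. Elements of order two are also the obstacle for graph products in \cite{LSW}.

For unbounded depth, Theorem~\ref{thm:free} rules out $\mathsf{P}$-completeness unless $\mathsf{P}=\NC$, but we do not
know whether $\PowWP_*(F_2)$ is in logspace or even in $\AC(\WP(F_2))$. It would also be interesting to extend
Theorem~\ref{thm:free} to hyperbolic groups. Already virtually free groups need a further argument, because the passage
to a subgroup of finite index multiplies the size by a constant for each level of nesting.

\end{document}
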